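\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand\UU{\mathcal{U}}
\newcommand\NN{\mathbb{N}}
\newcommand\SST{\mathsf{SST}}
\newcommand\Emb{\mathsf{Emb}}
\newcommand\Hom{\mathsf{Hom}}
\newcommand\Susp{\mathsf{Susp}\,}
\newcommand\Ob{\mathsf{Ob}}
\newcommand\Ar{\mathsf{Ar}}
\newcommand\Tri{\mathsf{Tri}}
\newcommand\In{\mathsf{In}}
\newcommand\Out{\mathsf{Out}}
\newcommand\ob{\mathsf{ob}}
\newcommand\ar{\mathsf{ar}}
\newcommand\Gpd{\mathsf{Gpd}}
\newcommand\Surj{\mathsf{Surj}}
\newcommand\Tors{\mathsf{Tors}}
\newcommand\ooGrp{\infty\text{-}\mathsf{Grp}}
\newcommand\AGrp{\mathbb{A}_\infty\text{-}\mathsf{Grp}}
\newcommand\fst{\mathsf{fst}\,}
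\newcommand\snd{\mathsf{snd}\,}
\newcommand\pt{\mathsf{pt}}
\newcommand\id{\mathsf{id}}
\newcommand\Sum{\textstyle\sum}
\newcommand\Prod{\textstyle\prod}

\begin{document}

\title{Semisimplicial Types and Internal $\infty$-Groupoids\\ from the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We construct the type of semisimplicial types in homotopy type theory
  with the axiom of choice, using no strict equality, rewrite rules or
  new type formers. We then prove that the groupoid objects among them
  are equivalent to surjections of types. As special cases, the type of
  $\infty$-groupoids is equivalent to the universe, and the type of
  $\mathbb{A}_\infty$-groups is equivalent to the type of pointed
  connected types. Whether choice can be removed remains open.
\end{abstract}

\section{Introduction}

A semisimplicial type consists of a type of points, a family of edges
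over pairs of points, a family of triangles over triangular boundaries,
and so on. For each numeral $n$ one can write down the type of the first
$n$ such families. The problem of doing so for a \emph{variable} $n$ was
raised in 2012--13 by Voevodsky and others, and it is the basic obstacle
to a theory of coherent structures in homotopy type theory. It is still
reported as open in \cite{Alt}.

The difficulty is a regress. To form boundaries in the next dimension,
one needs restriction maps between the types of partial boundaries. To
define these maps, one needs a composition law one dimension lower. To
prove that law, one needs its associativity one dimension lower still,
and no finite list of laws appears to reproduce itself.

Finster, Allioux and Sozeau \cite{FAS} stop the corresponding regress for
opetopic shapes by changing the theory. They add a universe of polynomial
monads whose laws hold definitionally, define $\infty$-groupoids with it,
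and prove that $\UU \simeq \ooGrp$. They also ask whether their methods
identify $\mathbb{A}_\infty$-groups with pointed connected types.

We stop the regress without changing the rules of the theory. Our tool is
the notion of epimorphism. A function factors through an epimorphism in
at most one way, and this uniqueness includes the identification
witnessing the factorization. We exhibit each type of partial boundaries
as the target of an epimorphism from a bundle of \emph{sets} over one
fixed base. Restriction is coherent upstairs because the fibers are sets,
and its passage downstairs is a mere proposition. The axiom of choice
supplies enough epimorphisms to rebuild this situation in each dimension.
We obtain the following.

\begin{thm*}
  In homotopy type theory with the axiom of choice, one can define a
  family $\SST : \NN \to \UU_1$ whose value at each numeral $n$ is
  equivalent to the usual type of semisimplicial types with simplices of
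  dimension less than $n$. For the resulting notion of groupoid object,
  the \v{C}ech nerve is an equivalence
  \[ \Sum_{A, B : \UU}\, (A \twoheadrightarrow B) \;\simeq\; \Gpd . \]
  It restricts to equivalences
  \[ \UU \simeq \ooGrp \qquad\text{and}\qquad
     \UU^{\mathsf{conn}}_{\ast} \simeq \AGrp . \]
\end{thm*}

Thus the equivalence of \cite{FAS} holds with no new primitives, and it
is one case of a more general statement which also gives the delooping
theorem asked for there. The settings differ in two respects. Our shapes
are simplices where theirs are opetopes. Moreover, their proof is
constructive and ours is not. We have not been able to remove the axiom
of choice, and Section~\ref{sec:concl} explains why our method needs some
such principle.

\subsection{Related Work}

\subsubsection{Extensions of Type Theory}

Semisimplicial types are definable in two-level type theory \cite{ACKS}
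and in displayed type theory \cite{KS}. The monads of \cite{FAS} are
studied further in \cite{All}, and simplicial type theory \cite{RS}
treats higher categories synthetically. Each of these systems adds
judgmental structure. Without it, the constructions of \cite{Her,HR,Alt}
need uniqueness of identity proofs or a truncation hypothesis on the
types involved. We know of no earlier construction for arbitrary types
from classical axioms alone. Our use of horn conditions follows
\cite{CK}. The equivalences above are internal forms of familiar facts
about $\infty$-topoi \cite{Lur}, and the last one justifies the usual
practice of defining higher groups by their deloopings \cite{BDR}.

\subsubsection{Acyclic Types}

Buchholtz, de Jong and Rijke \cite{BJR} identified the epimorphisms of
homotopy type theory with the acyclic maps. The idea of presenting a
space by an acyclic map from a more rigid one is due to Kan and Thurston
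\cite{KT}. Our proof of acyclicity adapts the infinite repetition
argument of Mather \cite{Mat}; see also \cite{HM} for automorphism groups
and \cite{PW} for labelled versions. Since we do not assume Whitehead's
principle, we replace the usual induction on homological degree by an
argument with the iterated joins of \cite{Rij}.

\subsection{Preliminaries}

We work in the type theory of \cite{HoTT}, with pushouts and univalent
universes $\UU : \UU_1 : \UU_2 : \cdots$. Types in $\UU$ are called
small. We write $=$ for identity types and $\ast$ for the join. Throughout
we assume, for every set $I$ and every family of types $Y$ over it,
\begin{equation}
  \tag{AC}
  \Big(\Prod_{i : I} \|Y i\|\Big) \to \Big\|\Prod_{i : I} Y i\Big\| .
\end{equation}
This is the form of choice considered in \cite[Ex.~7.8]{HoTT}, and it
holds in the simplicial model. It implies excluded middle, dependent
choice, the Schr\"oder--Bernstein theorem and the well-ordering theorem
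\cite[Ch.~10]{HoTT}.

We use three facts about colimits.
\begin{itemize}
\item A sequential colimit of maps, each of which factors through a
  contractible type, is contractible. (Interleave those types and pass
  to a subsequence.)
\item Dependent sums commute with sequential colimits: the total space
  of the colimit family is the colimit of the total spaces \cite{SDR}.
\item If a small type surjects onto a type $B$ whose identity types are
  equivalent to small types, then $B$ is equivalent to a small type
  \cite{Rij}.
\end{itemize}

\section{Resolving Types by Sets}

In this section we show that every type, together with its powers, is an
epimorphic image of a bundle of sets. This is the only homotopical input
to the construction.

\subsection{Descent along Acyclic Maps}

A type is \emph{acyclic} if its suspension is contractible, and a map is
acyclic if its fibers are. By \cite{BJR}, acyclic maps are closed under
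composition and pullback, and if $e : Z \to Y$ is acyclic then
\[ - \circ e \;:\; \Prod_{y : Y} P(y) \to \Prod_{z : Z} P(e z) \]
is an embedding for every family $P$.

Consequently, for $g : Z \to V$, the type of pairs consisting of a map
$\bar g : Y \to V$ and an identification $\bar g \circ e = g$ is a
proposition. When it holds we say that $g$ \emph{descends} along $e$, and
we call the pair its \emph{descent}. Taking $V = \UU$ gives the notion of
descent for a family of types.

\begin{lem}
  \label{lem:desc}
  Let $e : Z \to Y$ be acyclic, and let $B$ be a family over $Z$ with
  descent $\bar B$.
  \begin{enumerate}
  \item The sections of $B$ of the form $\bar b \circ e$, which we call
    \emph{descending}, form a subtype equivalent to
    $\prod_y \bar B(y)$.
  \item A map $(g,b) : Z \to \sum_v C(v)$ descends if and only if $g$
    descends and $b$ is a descending section of $C \circ g$.
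  \item Suppose that $e' : Z' \to Y'$ is acyclic, that
    $e \circ f = h \circ e'$, and that $B'$ is fiberwise equivalent to
    $B \circ f$. Then $B'$ descends, and restriction along $f$ preserves
    descending sections. If $h$ is an equivalence, so is the resulting
    map on descending sections.
  \end{enumerate}
\end{lem}
\begin{proof}
  The first claim is the embedding above. For the second, a descent of
  $(g,b)$ is a descent of $g$ together with a descent of $b$ over it. For
  the third, $\bar B \circ h$ is a descent of $B'$, hence the only one,
  and restriction sends $\bar b \circ e$ to $(\bar b \circ h) \circ e'$.
\end{proof}

\subsection{A Criterion for Acyclicity}

Our first lemma says that a map out of a connected type is trivial if it
vanishes at the base point to infinite order. We write $1$ for base
points of pointed types other than $M$.

\begin{lem}
  \label{lem:vanish}
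  Let $(M,m_0)$ be pointed and connected, let $W_0$ be pointed, and put
  $W_{i+1} := (M \to_\ast W_i)$. Suppose that maps
  $\varphi_i : M \to W_i$ satisfy
  $\varphi_i(x) = \varphi_{i+1}(x)(x)$ for all $i$ and $x$. Then
  $\varphi_0(x) = 1$ for all $x$.
\end{lem}
\begin{proof}
  For a pointed map $h : M \to_\ast W$ and $x : M$, there is a map
  \[ j : (h = 1) \ast (x = m_0) \to (h(x) = 1). \]
  On the first factor it is evaluation at $x$, and on the second it uses
  the pointedness of $h$. These agree on the product by path induction.

  Fix $x$ and put $P := (x = m_0)$. Let $P^0$ be empty and let
  $P^{k+1} := P^k \ast P$. Let $\iota_0 : P^0 \to P^1$ be the unique map
  and let $\iota_{k+1} := \iota_k \ast \id$. Define
  \[ \nu_{i,k} : P^k \to (\varphi_i(x) = 1) \]
  by recursion on $k$, taking $\nu_{i,k+1}$ to be
  $j \circ (\nu_{i+1,k} \ast \id)$ followed by transport along
  $\varphi_i(x) = \varphi_{i+1}(x)(x)$. By induction on $k$ and
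  functoriality of the join, $\nu_{i,k+1} \circ \iota_k = \nu_{i,k}$ for
  all $i$. We obtain a map from $\operatorname{colim}_k P^k$ to
  $\varphi_0(x) = 1$.

  It remains to see that this colimit is contractible. That is a
  proposition and $M$ is connected, so we may assume a point of $P$. Then
  $\iota_0$ factors through the unit type $\top$, and so $\iota_k$
  factors through the contractible type
  $\top \ast P \ast \cdots \ast P$.
\end{proof}

\begin{prop}
  \label{prop:swindle}
  Let $M$ be a connected type with an operation $\oplus$ which is
  associative and commutative up to homotopy. Let $f : M \to M$ satisfy
  \[ f(f x) = f x \qquad\text{and}\qquad f x \oplus f x = f x \]
  for all $x$. Then the colimit of
  $M \xrightarrow{f} M \xrightarrow{f} \cdots$ is acyclic.
\end{prop}
\begin{proof}
  We are proving a proposition, so we may choose $m_0 : M$ and paths
  $f m_0 = m_0$ and $m_0 \oplus m_0 = m_0$. Put $s(x) := x \oplus m_0$.
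  Then $s \circ s = s$ and $m_0 \oplus x = s(x)$.

  Let $W$ be a loop space. Then $W' := (M \to_\ast W)$ is also a loop
  space, with pointwise multiplication. Let $G(W)$ be the group of
  homotopy classes of maps from $M$ to the identity component of $W$. The
  formula $(\delta\psi)(x) := \psi(x)(x)$ defines a homomorphism
  $\delta : G(W') \to G(W)$. Let $D$ be its image. For $\psi : M \to W'$
  put $\psi^f(x) := \psi(f x) \circ f$.

  We claim that $\varphi \circ f$ lies in $D$ for every $\varphi$ in
  $G(W)$. Given a representative $\chi$ of an element of $G(W)$, define
  $\beta : M \to W'$ by
  \[ \beta(x)(y) := \chi(x \oplus y) \cdot \chi(x \oplus m_0)^{-1}, \]
  and put $\psi(x) := \beta(x) \cdot \beta(m_0)^{-1}$. Since
  $\psi(m_0) = 1$, the map $\psi$ represents an element of $G(W')$.
  Choosing a path $\chi(s m_0) = 1$, we find
  \[ \chi(x \oplus y) = \psi(x)(y) \cdot \chi(s y) \cdot \chi(s x). \]
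  Substitute $f z$ for both $x$ and $y$. This gives the following
  equation in $G(W)$:
  \begin{equation}
    \label{eq:double}
    \chi f = \delta(\psi^f) \cdot (\chi s f)^2 .
  \end{equation}
  For $\chi = \varphi s$ it reads
  $\varphi s f = d \cdot (\varphi s f)^2$ with $d \in D$. Hence
  $\varphi s f = d^{-1}$ lies in $D$. Now \eqref{eq:double} for
  $\chi = \varphi$ proves the claim.

  Call a class $\varphi$ \emph{invariant} if $\varphi f = \varphi$. By
  the claim, an invariant class is of the form $\delta\psi$. It then
  equals $(\delta\psi) f = \delta(\psi^f)$, and $\psi^f$ is invariant
  because $f f = f$. So every invariant class is the image under $\delta$
  of an invariant class.

  Take $W_0 := \Omega\,\Susp M$ and the invariant map
  \[ \varphi_0(x) := \mathsf{merid}(f x) \cdot \mathsf{merid}(m_0)^{-1}. \]
  By dependent choice, and then by choosing representatives and
  homotopies, we extend $\varphi_0$ to a sequence as in
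  Lemma~\ref{lem:vanish}. Thus $\mathsf{merid} \circ f$ is constant, so
  $\Susp f$ factors through the contractible type $\Susp \top$. Since
  suspension commutes with sequential colimits, the suspension of our
  colimit is contractible.
\end{proof}

\subsection{The Resolution}

Let $\kappa$ be a set of the form $\NN \times \kappa_0$ with $\kappa_0$
inhabited, so that $\kappa + \kappa$ and $\kappa \times \NN$ are in
bijection with $\kappa$. Given a type $T$, a \emph{cover} of $T$ is a set
$R$, in the least universe containing $T$ and $\kappa$, with a map
$\pi : R \to T$ such that every fiber of $R \to \|T\|_0$ is merely in
bijection with $\kappa$. Let $\mathcal{M}$ be the type of covers.

\begin{lem}
  \label{lem:conn}
  The type $\mathcal{M}$ is connected.
\end{lem}
\begin{proof}
  By (AC) the map $T \to \|T\|_0$ merely has a section, which makes
  $\|T\|_0 \times \kappa$ a cover. Given two covers, use (AC) to choose a
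  bijection $b : R \simeq R'$ over $\|T\|_0$. Use it again to choose
  paths $\pi'(b r) = \pi(r)$ for all $r : R$. Univalence then identifies
  the covers.
\end{proof}

No particular cover is distinguished. The next construction uses all of
them at once, and so it can be applied in families.

\begin{thm}
  \label{thm:res}
  For every type $T$ one can construct a type $\Theta(T)$ and, for each
  $\theta : \Theta(T)$, a set $S_\theta$, a map
  $\pi : S_\theta \to T$, and a class of \emph{bounded} injections into
  $S_\theta$, with the following properties. The class contains every
  injection from a finite set and is closed under precomposition with
  injections. If a set $J$ merely injects into $\kappa$, and
  $\Emb(J,S_\theta)$ denotes the set of bounded injections, then
  \[ \Sum_{\theta} \Emb(J,S_\theta) \to T^J, \qquad
     (\theta,\lambda) \mapsto \pi \circ \lambda \]
  is acyclic.
\end{thm}
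\begin{proof}
  Let $\Theta(T)$ be the sequential colimit of $\mathcal{M}$ along the
  endomap $R \mapsto R \times \NN$. For a cover $R$, let $S(R)$ be the
  product of $R$ with the set of eventually zero sequences of natural
  numbers. It maps to $T$ through $R$, and it is the increasing union of
  the subsets $R \times \NN^k$. Call an injection into $S(R)$ bounded if
  its image lies in one of these subsets. Prepending a term to a sequence
  gives a bijection $S(R \times \NN) \simeq S(R)$ over $T$ which
  preserves and reflects boundedness. These data therefore define a
  family over $\Theta(T)$.

  Fix $a : J \to T$. Let $Q(R)$ be the type of injections
  $\lambda : J \to R$ whose image has a cover as its complement, together
  with a path $\pi \circ \lambda = a$. The inclusion of $R$ as
  $R \times \{0\}$ induces $Q(R) \to Q(R \times \NN)$. If an injection
  lands in $R \times \NN^k$, then its complement in $R \times \NN^{k+1}$
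  is a cover, by the Schr\"oder--Bernstein theorem. Hence
  \[ \operatorname{colim}_k Q(R \times \NN^k) \simeq
     \Sum_{\lambda : \Emb(J,S(R))} (\pi \circ \lambda = a), \]
  compatibly with the bijections above. Since dependent sums commute with
  sequential colimits, the fiber over $a$ is the colimit of
  $\sum_R Q(R)$ along the induced endomap.

  Taking complements is an equivalence
  $\sum_R Q(R) \simeq \mathcal{M}$. Its inverse sends $R$ to $R + J$,
  with $J$ mapped to $T$ by $a$; this is a cover because $J$ merely
  injects into $\kappa$. Under this equivalence the endomap becomes
  \[ f(R) := (R \times \NN) + (J \times \NN_{>0}). \]
  Let $\oplus$ be disjoint union of covers. Fixed bijections between
  countably infinite sets give isomorphisms $f(f R) \simeq f R$ and
  $f R \oplus f R \simeq f R$ over $T$, for all $R$. By
  Lemma~\ref{lem:conn} and Proposition~\ref{prop:swindle}, the fiber is
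  acyclic.
\end{proof}

\section{Semisimplicial Types}

A \emph{complex} is a small semisimplicial set in which the vertices of
each simplex are pairwise distinct. Maps of complexes will always be
\emph{injective}. A simplex $\sigma : L_n$ determines a map
$\sigma : \Delta^n \to L$, and we write $\partial\sigma$ for its
restriction to $\partial\Delta^n$. The type of diagrams of shape $L$ in a
semisimplicial type $X$ will be written $X(L)$.

In this section we apply Theorem~\ref{thm:res} with
$\kappa := \NN \times \mathsf{Ord}$, where $\mathsf{Ord} : \UU_1$ is the
set of small ordinals. Every small set merely injects into it.

\subsection{Presentations}

The following is the finite list of data which reproduces itself.

\begin{defn}
  A \textbf{presentation} $X$ consists of
  \begin{itemize}
  \item a type $\Xi : \UU_2$;
  \item for each $\xi : \Xi$, a presheaf $H_\xi$ on the category of
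    complexes, with values in the sets of $\UU_1$;
  \item for each complex $L$, a type $X(L) : \UU$ and an acyclic map
    \[ e_L : \Xi_L \to X(L), \quad\text{where } \Xi_L := \Sum_\xi H_\xi(L). \]
  \end{itemize}
  We require that for every $u : K \to L$ the map $e_K \circ u^*$
  descends along $e_L$.
\end{defn}

We write $X(u) : X(L) \to X(K)$ for the descent. By uniqueness,
$X(\id) = \id$ and $X(v u) = X(u) \circ X(v)$. In the \emph{trivial}
presentation, $\Xi$, $H_\xi(L)$ and $X(L)$ are all the unit type.

\begin{prop}
  \label{prop:ext}
  Let $X$ be a presentation and let $A : X(\partial\Delta^n) \to \UU$.
  For $\sigma : L_n$ put $A_\sigma := A \circ X(\partial\sigma)$. One can
  construct a presentation $X'$ with
  \begin{align}
    X'(L) &:= \Sum_{x : X(L)} \Prod_{\sigma : L_n} A_\sigma(x),
      \label{eq:obj}\\
    X'(u)(x,a) &:= \big(X(u)\,x,\; \tau \mapsto \alpha_{u,\tau}(a(u\tau))\big),
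      \label{eq:mor}
  \end{align}
  where each $\alpha_{u,\tau} : A_{u\tau}(x) \to A_\tau(X(u)\,x)$ is an
  equivalence.
\end{prop}
\begin{proof}
  We first adjoin the new simplices upstairs, and then resolve them by
  sets.

  For $m : H_\xi(\partial\Delta^n)$ put
  $B_\xi(m) := A(e_{\partial\Delta^n}(\xi,m))$. For $\sigma : L_n$,
  define a family over $\Xi_L$ by
  $B_\sigma(\xi,h) := B_\xi((\partial\sigma)^* h)$. It descends to
  $A_\sigma$. Put
  \[ P_L := \Sum_{z : \Xi_L} \Prod_{\sigma : L_n} B_\sigma(z). \]
  The induced map $p_L : P_L \to X'(L)$ is a pullback of $e_L$, so it is
  acyclic.

  Let $u : K \to L$ and $\tau : K_n$. The composition law of $H_\xi$
  identifies $B_{u\tau}$ with $B_\tau \circ u^*$, and this defines
  $u^* : P_L \to P_K$. Together with $e_K \circ u^* = X(u) \circ e_L$,
  the same identification exhibits $A_\tau \circ X(u)$ as a descent of
  $B_{u\tau}$. But $A_{u\tau}$ is also a descent of this family.
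  Uniqueness gives the equivalence $\alpha_{u,\tau}$, \emph{and also} its
  compatibility with the two identifications over $\Xi_L$. This
  compatibility says that the map \eqref{eq:mor} satisfies
  \begin{equation}
    \label{eq:sq}
    p_K \circ u^* = X'(u) \circ p_L .
  \end{equation}

  Next, put $T_\xi := \sum_m B_\xi(m)$ and
  $\Xi' := \sum_\xi \Theta(T_\xi)$. Let $H'_{\xi,\theta}(L)$ be the set
  of pairs
  \[ h : H_\xi(L), \qquad \lambda : \Emb(L_n, S_\theta) \]
  such that $\fst(\pi(\lambda\sigma)) = (\partial\sigma)^* h$ for every
  $\sigma$. This condition is a proposition. Restriction of both
  components makes $H'_{\xi,\theta}$ a presheaf of sets, and the universe
  levels are unchanged.

  Define $r_L : \Xi'_L \to P_L$ by sending $(\xi,\theta,h,\lambda)$ to
  $(\xi,h,b)$, where $b(\sigma)$ is $\snd(\pi(\lambda\sigma))$
  transported to the fiber over $(\partial\sigma)^* h$. Since
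  $H_\xi(\partial\Delta^n)$ is a set, any two such transports agree, and
  therefore
  \begin{equation}
    \label{eq:sq2}
    r_K \circ u^* = u^* \circ r_L .
  \end{equation}
  The fiber of $r_L$ over $(\xi,h,b)$ is the fiber of
  \[ \Sum_\theta \Emb(L_n,S_\theta) \to T_\xi^{L_n} \]
  over $\sigma \mapsto ((\partial\sigma)^* h, b(\sigma))$. It is acyclic
  by Theorem~\ref{thm:res}. Thus $e'_L := p_L \circ r_L$ is acyclic, and
  by \eqref{eq:sq} and \eqref{eq:sq2} the map $X'(u)$ is a descent of
  $e'_K \circ u^*$.
\end{proof}

Observe that we never had to compare $\alpha$ for a composite with the
composite of two instances of $\alpha$. That comparison is the first step
of the usual regress.

\subsection{The Recursion}

\begin{defn}
  By recursion on $n$ we define a type $\SST_n : \UU_1$ together with a
  function from $\SST_n$ to presentations. The type $\SST_0$ is the unit
  type, with the trivial presentation. Denoting an element and its
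  presentation by the same letter, we put
  \[ \SST_{n+1} := \Sum_{X : \SST_n} \big(X(\partial\Delta^n) \to \UU\big), \]
  and give $(X,A)$ the presentation of Proposition~\ref{prop:ext}. The
  type $\SST$ of \textbf{semisimplicial types} is the limit of the
  projections $\SST_{n+1} \to \SST_n$.
\end{defn}

This is an ordinary recursion on $\NN$ with values in a fixed type. We
now check that it gives the intended answer.

For a numeral $n$, let $\SST^{\mathsf{std}}_n$ be the usual type, written
out by hand. For an element $Y$ and an externally given finite complex
$L$, there is an iterated sum $Y[L]$ with one variable for each simplex
of dimension less than $n$. It satisfies the analogue of \eqref{eq:obj}.
Reading iterated sums as contexts, restriction merely selects variables,
and so it is strictly functorial. A \emph{morphism} $Y \to Y'$ is a list
of fiberwise maps, one in each dimension. It induces strictly natural
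maps $Y[L] \to Y'[L]$.

\begin{thm}
  \label{thm:std}
  For each numeral $n$ there is an equivalence
  $\SST_n \simeq \SST^{\mathsf{std}}_n$, written $X \mapsto \bar X$, with
  equivalences $t_L : X(L) \simeq \bar X[L]$ under which $X(u)$
  corresponds to $\bar X[u]$.
\end{thm}
\begin{proof}
  We use induction in the metatheory. Along with the equivalences we
  construct, for every $X$ and $\xi : \Xi$,
  \begin{itemize}
  \item a standard semisimplicial type $Y_\xi$ with $n$ levels, whose
    fibers are sets in $\UU_1$;
  \item a morphism $\rho_\xi : Y_\xi \to \bar X$;
  \item natural maps $j : H_\xi(L) \to Y_\xi[L]$,
  \end{itemize}
  such that $t_L \circ e_L = \varepsilon_L$, where
  $\varepsilon_L(\xi,h) := \rho_\xi(j h)$. The assertion about $X(u)$
  follows, since $t_K \circ X(u)$ and $\bar X[u] \circ t_L$ are both
  descents of $\varepsilon_K \circ u^*$. For $n = 0$ everything is
  trivial.

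  For the step, let $A$ correspond to
  $\bar A := A \circ t_{\partial\Delta^n}^{-1}$. Then $B_\xi(m)$ is
  identified with $\bar A(\rho_\xi(j m))$. Extend $Y_\xi$ to
  $Y'_{\xi,\theta}$ by the family of sets
  \[ y \mapsto \Sum_{r : S_\theta} \big(j(\fst(\pi r)) = y\big). \]
  Extend $\rho_\xi$ by sending $(r,q)$ to the transport of $\snd(\pi r)$
  along $q$. Finally, let $j'(h,\lambda)$ consist of $j h$ and the
  elements $\lambda\sigma$, each with the unique possible path. The map
  $j'$ is natural because its target is a set and its components are
  natural.

  Since $Y_\xi[\partial\Delta^n]$ is a set, the resulting map
  $\varepsilon'_L$ is the composite of $r_L$ with
  \[ (z,b) \mapsto \big(\varepsilon_L z,\; \sigma \mapsto \beta_\sigma(b(\sigma))\big). \]
  Here $\beta_\sigma$ identifies $B_\sigma$ with
  $\bar A \circ \bar X[\partial\sigma] \circ \varepsilon_L$, using the
  naturality of $j$ and $\rho_\xi$. This identification exhibits
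  $\bar A \circ \bar X[\partial\sigma] \circ t_L$ as a descent of
  $B_\sigma$, which therefore equals the descent $A_\sigma$. We obtain an
  equivalence $t'_L$ over $t_L$ with $t'_L \circ e'_L = \varepsilon'_L$.
\end{proof}

\subsection{Higher Structures}
\label{sec:higher}

For $X : \SST$ we write $X_n : \SST_n$ for its truncations and put
$X(L) := \lim_n X_n(L)$. By \eqref{eq:mor}, a map of complexes induces a
map of towers, hence a map of limits. Two consequences of \eqref{eq:obj}
and \eqref{eq:mor} will be used without comment. First,
$X(L) \simeq X_n(L)$ if $L$ has dimension less than $n$. Second, $X_n(u)$
is an equivalence if $u$ is bijective in dimensions less than $n$.

In low dimensions we use explicit \emph{coordinates}. The first two
families amount to a type $\Ob$ and a family $\Ar(x,x')$. The first two
steps of the construction give
\[ X_2(L) \simeq \Sum_{x : L_0 \to \Ob}\, \Prod_{\sigma : L_1}
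   \Ar\big(x(d_1\sigma), x(d_0\sigma)\big). \]
Reindexing along $u$ is a descent at both steps, so by uniqueness it
agrees with $X_2(u)$. A point of $X_3(L)$ assigns in addition, to each
$2$-simplex, an element of a type $\Tri(f,g,h)$ depending on its three
edges. We put
\[ \In(x) := \Sum_{x'} \Ar(x',x), \qquad \Out(x) := \Sum_{x'} \Ar(x,x'). \]

We say that $X$ has \emph{unique fillers in dimension $n$} if
$X(\Delta^n) \to X(\Lambda^n_i)$ is an equivalence for all
$0 \le i \le n$.

\begin{defn}
  A \textbf{groupoid object} is a semisimplicial type with unique fillers
  in all dimensions $n \ge 2$, in which every $\In(x)$ is merely
  inhabited. It is an \textbf{$\infty$-groupoid} if it also has unique
  fillers in dimension $1$, and an \textbf{$\mathbb{A}_\infty$-group} if
  $\Ob$ is contractible. We write $\Gpd$, $\ooGrp$ and $\AGrp$ for the
  corresponding subtypes of $\SST$.
\end{defn}

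Unique filling plays the role of fibrancy in \cite{FAS}. Using inner
horns and a completeness condition instead gives the
$(\infty,1)$-categories of \cite{CK}, which now also form a type.

\section{The Groupoid Associated to a Surjection}

We represent a surjection by its codomain and its family of fibers. Thus
$\Surj$ is the type of pairs $(B,F)$, where $B : \UU$ and $F : B \to \UU$
has merely inhabited values. We will construct a semisimplicial type
whose $k$-simplices form $\sum_b F_b^{k+1}$, and then recover $B$ from it
as a type of torsors.

\subsection{Cones}

Call a complex $L$ a \emph{cone} with apex $v$ if deleting $v$ is a
bijection from the simplices of positive dimension containing $v$ to the
simplices not containing $v$. Write $\sigma \mapsto \sigma^+$ for the
inverse. The complexes $\Delta^n$ and $\Lambda^n_i$ are cones with apex
$i$. So is the complex $K \star \pt$ obtained by joining a complex $K$ to
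a new last vertex, which is its apex.

For $X : \SST$, let $C_k(L)$ be the variant of $X_{k+1}(L)$ in which the
product in \eqref{eq:obj} runs only over the $k$-simplices containing
$v$. In coordinates, a point of $C_1(L)$ consists of $x : \Ob$ and, for
each vertex $w \ne v$, an element of $\In(x)$ or $\Out(x)$, according to
the direction of the edge $w^+$. In particular,
\[ C_1(K \star \pt) \simeq \Sum_{x : \Ob} \In(x)^{K_0} . \]

\begin{lem}
  \label{lem:cone}
  Let $L$ be a cone of dimension at most $d \le \infty$. If $X$ has
  unique fillers in all dimensions $n$ with $2 \le n \le d$, then
  $X(L) \to C_1(L)$ is an equivalence.
\end{lem}
\begin{proof}
  The projections $X_{k+1}(L) \to C_k(L) \to X_k(L)$ interleave the two
  towers, so $X(L) \simeq \lim_k C_k(L)$. Let $k \ge 1$. To lift a point
  of $C_k(L)$ to $C_{k+1}(L)$ is to give, for each $k$-simplex $\sigma$
  not containing $v$, a value on $\sigma$ and a value on $\sigma^+$. All
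  other faces of $\sigma^+$ contain $v$, so their values are already
  given. By \eqref{eq:mor}, the boundary of $\sigma^+$ depends on the new
  values only through the value on $\sigma$, which enters by an
  equivalence. Hence the fiber of $C_{k+1}(L) \to C_k(L)$ is a product,
  over these $\sigma$, of fibers of maps
  $X(\Delta^{k+1}) \to X(\Lambda^{k+1}_i)$. It is contractible.
\end{proof}

\subsection{The Nerve}

For $F : \UU$ we need the notion of a map into $X$ from the
semisimplicial type with $k$-simplices $F^{k+1}$. We define it using
Theorem~\ref{thm:res}, now with $\kappa := \NN$, so that the sets
$S_\theta$ are small.

For $\theta : \Theta(F)$, let $E_\theta$ be the complex whose
$k$-simplices are the injective $(k+1)$-tuples in $S_\theta$. The maps
\[ Z_k := \Sum_\theta (E_\theta)_k \to F^{k+1} \]
are acyclic.

\begin{defn}
  For $X : \SST_n$, let $\Hom(F,X)$ be the type of sections
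  $s : \prod_\theta X(E_\theta)$ such that, for every $k$, the map
  $(\theta,\sigma) \mapsto X(\sigma)(s\theta)$ on $Z_k$ descends. We
  write $s_k : F^{k+1} \to X(\Delta^k)$ for the descent.
\end{defn}

\begin{lem}
  \label{lem:hom}
  Let $X' = (X,A) : \SST_{n+1}$. Projection gives a map
  $\Hom(F,X') \to \Hom(F,X)$ whose fiber over $s$ is
  \[ \Prod_{z : F^{n+1}} A_{\id}(s_n z), \]
  where $\id$ is the top simplex of $\Delta^n$. If $s'$ corresponds to
  $t$, then $s'_n = (s_n,t)$.
\end{lem}
\begin{proof}
  By \eqref{eq:obj}, a section for $X'$ is a section $s$ for $X$ together
  with a section $a$ of the family
  $(\theta,\sigma) \mapsto A_\sigma(s\theta)$ over $Z_n$. If $s$ lies in
  $\Hom(F,X)$, then $\alpha_{\sigma,\id}$ shows that this family descends
  to $A_{\id} \circ s_n$.

  By \eqref{eq:mor} and Lemma~\ref{lem:desc}(2), the pair $(s,a)$ lies in
  $\Hom(F,X')$ exactly when $s$ lies in $\Hom(F,X)$ and, for every $k$
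  and every $n$-simplex $\tau$ of $\Delta^k$, the section
  \[ (\theta,\sigma) \mapsto \alpha_{\sigma,\tau}\big(a(\theta,\sigma\tau)\big) \]
  over $Z_k$ descends. For $k = n$ this says that $a$ descends. The other
  cases then follow from Lemma~\ref{lem:desc}(3), applied to the face map
  $Z_k \to Z_n$ determined by $\tau$. We conclude by
  Lemma~\ref{lem:desc}(1).
\end{proof}

For $X : \SST$ put $\Hom(F,X) := \lim_n \Hom(F,X_n)$, a subtype of
$\prod_\theta X(E_\theta)$. By the first two instances of the lemma, an
element $s$ has components
\[ \ob_s : F \to \Ob, \qquad \ar_s(z,y) : \Ar(\ob_s z, \ob_s y). \]
The coordinates of $s\theta$ are obtained by applying these to the
elements $\pi r$. By uniqueness of descents, the coordinates of $s_k(z)$
are obtained by applying them to the entries of $z$. For $y : F$ define
\[ \gamma_y : F \to \In(\ob_s y), \qquad
   \gamma_y(z) := (\ob_s z, \ar_s(z,y)). \]

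\begin{prop}
  \label{prop:nerve}
  Let $(B,F) : \Surj$. The type of pairs $X : \SST$ and
  $s : \prod_b \Hom(F_b,X)$ for which all the maps
  \begin{equation}
    \label{eq:nerve}
    s_k : \Sum_b F_b^{k+1} \to X(\Delta^k)
  \end{equation}
  are equivalences is contractible. Its first component, which we denote
  by $N(B,F)$, is a groupoid object.
\end{prop}
\begin{proof}
  The type in question is the limit of the corresponding types for
  $X : \SST_n$, with the condition imposed for $k < n$. For $n = 0$ this
  is contractible. By Lemma~\ref{lem:hom}, an extension from $n$ to $n+1$
  consists of a family $A$ and a lift of $s_n$ to an equivalence
  \[ \Sum_b F_b^{n+1} \simeq \Sum_{x : X(\Delta^n)} A_{\id}(x). \]
  Since $X(\Delta^n) \simeq X(\partial\Delta^n)$ for $X : \SST_n$, giving
  $A$ is the same as giving $A_{\id}$. By univalence the type of
  extensions is contractible, with $A_{\id}$ the family of fibers of
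  $s_n$. This proves the first claim.

  The cases $k = 0,1$ of \eqref{eq:nerve} show that
  $\ob_s : \sum_b F_b \to \Ob$ is an equivalence, that each $\gamma_y$ is
  an equivalence, and dually that $F_b \simeq \Out(\ob_s y)$ for
  $y : F_b$. In particular every $\In(x)$ is merely inhabited. Regard
  $\Delta^n$ as a cone with apex $i$, where $n \ge 2$. The composite
  \[ \Sum_b F_b^{n+1} \to X(\Delta^n) \to C_1(\Delta^n) \]
  is given in coordinates by these equivalences. So its second factor is
  an equivalence. Moreover $C_1(\Delta^n) \simeq C_1(\Lambda^n_i)$. By
  induction on $n$ and Lemma~\ref{lem:cone},
  $X(\Lambda^n_i) \to C_1(\Lambda^n_i)$ is an equivalence. Hence so is
  $X(\Delta^n) \to X(\Lambda^n_i)$.
\end{proof}

\subsection{Uniqueness of the Quotient}

Fix a groupoid object $X$. Filling $\Lambda^2_1$ defines a composition
with $\Tri(f,g,h) \simeq (g \circ f = h)$. The other horns of dimension
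$2$ say that composing with an edge, on either side, is an equivalence.
Filling $\Lambda^3_1$ gives associativity. We recover identities as
idempotents, following \cite{Kra}.

\begin{lem}
  \label{lem:idem}
  For $x : \Ob$, the type $\sum_{e : \Ar(x,x)} \Tri(e,e,e)$ is
  contractible.
\end{lem}
\begin{proof}
  We may assume an edge $f$ with target $x$. Then
  \[ (e \circ e = e) \simeq (e \circ (e \circ f) = e \circ f)
     \simeq (e \circ f = f). \]
  The sum over $e$ of the last type is a fiber of the equivalence
  $- \circ f$.
\end{proof}

Write $i_x$ for the unique idempotent at $x$.

\begin{defn}
  A \textbf{torsor} is a merely inhabited $F : \UU$ with
  $s : \Hom(F,X)$ such that every $\gamma_y$ is an equivalence. We write
  $\Tors$ for the type of torsors and
  $\Tors_\ast := \sum_{(F,s)} F$ for the type of pointed torsors.
\end{defn}

\begin{prop}
  \label{prop:yoneda}
  The map $p : \Tors_\ast \to \Ob$ sending $(F,s,y)$ to $\ob_s y$ is an
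  equivalence.
\end{prop}
\begin{proof}
  We first construct a section. For a complex $K$, a point $x : \Ob$ and
  $z : K_0 \to \In(x)$, Lemma~\ref{lem:cone} gives a unique point of
  $X(K \star \pt)$ with coordinates $(x,z)$. Let $c_K(x,z) : X(K)$ be its
  restriction. For $\theta : \Theta(\In(x))$ put
  \[ s^x(\theta) := c_{E_\theta}(x,\pi). \]
  Restriction along $\sigma \star \pt$ reindexes coordinates. Hence at
  every level $n$, the restriction of $s^x(\theta)$ to a simplex $\sigma$
  is $c_{\Delta^k}(x,\pi \circ \sigma)$. Thus $s^x$ lies in
  $\Hom(\In(x),X)$. Its component $\ob$ is the source of an edge, and for
  $y = (x',g)$ the map $\gamma_y$ is inverse to composition with $g$. So
  $s^x$ is a torsor, and
  \[ q(x) := \big(\In(x), s^x, (x,i_x)\big) \]
  satisfies $p \circ q = \id$. It suffices to show that $q \circ p$ is an
  equivalence.

  Let $F : \UU$ and $y : F$. To each cover $R$ of $F$ adjoin a copy of
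  $\NN$, mapped to $y$. This operation commutes with $- \times \NN$, by
  means of a bijection $\NN \times \NN \simeq \NN$ sending $(0,0)$ to
  $0$. It therefore induces an endomap $\theta \mapsto \theta^+$ of
  $\Theta(F)$ and injections
  \[ \iota : S_\theta + \top \to S_{\theta^+} \]
  over $F$, where the new point is the adjoined $0$ and lies over $y$.
  These give maps
  \[ E_\theta \to E_\theta \star \pt \to E_{\theta^+}. \]
  For $s : \Hom(F,X)$, let $(\Phi s)(\theta)$ be obtained by restricting
  $s(\theta^+)$ along these two maps in turn. Its restriction to a
  simplex $\sigma$ is $s_k(\pi \circ \sigma)$, so $\Phi s$ lies in
  $\Hom(F,X)$. In coordinates, it has the same components $\ob$ and $\ar$
  as $s$.

  We claim that $\Phi$ is an equivalence on $\Hom(F,X_n)$ for every $n$,
  and hence on the limit. This is trivial for $n = 0$. By \eqref{eq:mor},
  the map at level $n+1$ lies over the map at level $n$. On fibers, it
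  restricts sections along the endomap
  $(\theta,\sigma) \mapsto (\theta^+,\iota\sigma)$ of $Z_n$ and applies
  fiberwise equivalences. This endomap lies over the identity of
  $F^{n+1}$. The fibers consist of the descending sections, by the proof
  of Lemma~\ref{lem:hom}, so Lemma~\ref{lem:desc}(3) proves the claim. It
  follows that $(F,s,y) \mapsto (F,\Phi s,y)$ is a self-equivalence of
  $\Tors_\ast$.

  Finally we identify this equivalence with $q \circ p$. Put
  $x := \ob_s y$. The restriction of $s(\theta^+)$ to
  $E_\theta \star \pt$ has coordinates $(x,\gamma_y \circ \pi)$, so
  \[ (\Phi s)(\theta) = c_{E_\theta}(x, \gamma_y \circ \pi). \]
  Applying univalence to $\gamma_y$ gives
  \[ (F,\Phi s,y) = \big(\In(x), s^x, (x,\ar_s(y,y))\big). \]
  The triangle $s_2(y,y,y)$ shows that $\ar_s(y,y)$ is idempotent. By
  Lemma~\ref{lem:idem} it equals $i_x$, and the right side is $q(x)$.
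\end{proof}

We can now prove the remaining part of our main result.

\begin{thm}
  \label{thm:main}
  The map $N : \Surj \to \Gpd$ is an equivalence.
\end{thm}
\begin{proof}
  Let $X$ be a groupoid object. The projection $\Tors_\ast \to \Tors$ is
  surjective, and its domain is equivalent to the small type $\Ob$. For
  torsors $t,t'$ and a point $y$ of $t$, we have
  \[ (t = t') \simeq \Sum_{y' : F_{t'}} \big((t,y) = (t',y')\big), \]
  which is equivalent to a small type. Thus $\Tors$ is equivalent to a
  small type, and with its tautological family it defines an element
  $\Upsilon(X)$ of $\Surj$.

  The torsors themselves provide maps \eqref{eq:nerve} for this family.
  By Lemma~\ref{lem:cone}, $X(\Delta^k) \simeq \sum_x \In(x)^k$, and in
  these coordinates the map is
  \[ (t,z_0,\dots,z_{k-1},y) \mapsto
     \big(p(t,y), \gamma_y z_0, \dots, \gamma_y z_{k-1}\big). \]
  It is an equivalence by Proposition~\ref{prop:yoneda}. The uniqueness
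  in Proposition~\ref{prop:nerve} now gives $N(\Upsilon(X)) = X$.

  Conversely, let $X = N(B,F)$. We saw in the proof of
  Proposition~\ref{prop:nerve} that each $(F_b,s_b)$ is a torsor. This
  gives a map $g : B \to \Tors$ along which the tautological family pulls
  back to $F$. The induced map $\sum_b F_b \to \Tors_\ast$ is an
  equivalence, since both sides map by equivalences to $\Ob$. It is the
  pullback of $g$ along the surjection $\Tors_\ast \to \Tors$, so $g$ is
  an equivalence too. Hence $\Upsilon(N(B,F)) = (B,F)$.
\end{proof}

\begin{cor}
  There are equivalences $\UU \simeq \ooGrp$ and
  $\UU^{\mathsf{conn}}_\ast \simeq \AGrp$. Under the first, a type is the
  type of objects of its $\infty$-groupoid. Under the second, the loop
  space of a pointed connected type is the type of edges of its
  $\mathbb{A}_\infty$-group.
\end{cor}
\begin{proof}
  In $N(B,F)$ we have $\Ob \simeq \sum_b F_b$, and both $\In$ and $\Out$
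  at $(b,y)$ are equivalent to $F_b$. So fillers in dimension $1$ are
  unique exactly when every $F_b$ is contractible. Such pairs $(B,F)$
  form a type equivalent to $\UU$.

  Likewise, $\Ob$ is contractible exactly when $F$ is the family
  $b \mapsto (b_0 = b)$ for a point $b_0$. This family has merely
  inhabited values exactly when $B$ is connected, and the type of edges
  is then $b_0 = b_0$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have shown that a propositional axiom suffices to define
semisimplicial types, and that the definition supports proofs involving
all dimensions at once. The arguments have not been checked in a proof
assistant.

\subsection{Future Directions}

\subsubsection{Removing Choice}

The definability of semisimplicial types with no axiom beyond univalence
remains open. Our result constrains a negative answer. The instances of
(AC) that we use form a proposition, and abstracting over it gives a
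closed family of plain homotopy type theory which has the intended
meaning in every model of choice. A model witnessing undefinability must
therefore violate choice.

A positive answer cannot pass through Theorem~\ref{thm:res} as stated.
The case $J = \emptyset$ makes $\Theta(T)$ acyclic, hence connected
\cite{BJR}. The case $J = \top$ then makes every $S_\theta \to T$
surjective. So the theorem implies that every type merely admits a
surjection from a set, and this fails in some models \cite{Swa}.

\subsubsection{Other Shapes}

We have used that the faces of a simplex are distinct, since our
presentations are functorial only in injective maps. Opetopes may have
coincident faces. A direct construction of the opetopic types of
\cite{FAS} by this method would need a resolution which is also
compatible with diagonal maps.

\end{document}
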